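# Polynomial perturbations of a Maxwellian for the non-cutoff Boltzmann equation in $\mathbb R^3$: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrapatoso and Gervais proved global existence, uniqueness and decay near a Maxwellian for the non-cutoff Boltzmann equation with soft potentials in the whole space, for perturbations with polynomial velocity tails. We give a short proof that does not split the solution into Gaussian and polynomial parts. It rests on two facts. The linearized operator is coercive, modulo its kernel, for the single weight $1/(\mu+\varepsilon\langle v\rangle^{-2k})$. The collision operator satisfies a trilinear estimate with no loss of weight. The solution then comes from Banach's fixed point theorem. The proof also lowers the required weight and gives the endpoint decay rate.

## 1. Introduction

### 1.1. Setting and result

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The function $\mu+f$ solves the Boltzmann equation on $\mathbb R^3_x\times\mathbb R^3_v$ when
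$$
\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad f(0)=f_0,\qquad Lf=Q(\mu,f)+Q(f,\mu). \tag{1}
$$
Here
$$
Q(g,f)=\int B\,(g'_*f'-g_*f)\,d\sigma\,dv_*,\qquad v',v'_*=\frac{v+v_*}{2}\pm\frac{|u|}{2}\sigma,\qquad u=v-v_*.
$$
The kernel is $B=|u|^\gamma b(\cos\theta)$, where $\theta\in(0,\pi/2]$ is the angle between $u$ and $\sigma\in\mathbb S^2$. Put $\beta(\theta)=2\pi\sin\theta\,b(\cos\theta)$. We assume that, for some $\theta_0>0$,
$$
0<s<1,\qquad -\tfrac32-s<\gamma<0,\qquad 0\le\beta\lesssim\theta^{-1-2s},\qquad \beta\gtrsim\theta^{-1-2s}\ \text{ on }(0,\theta_0]. \tag{2}
$$

Let $L^2_j$ have inner product $(f,g)_j=\int f\bar g\,\langle v\rangle^{2j}dv$ and norm $|f|_j$. Let $V_j$ be the Hilbert space with norm
$$
|f|_{V_j}=\|\langle v\rangle^{j+\gamma/2}f\|_*,\qquad 
\|U\|_*^2=\|U\|_{L^2}^2+\int b\,\mu_*\langle v_*\rangle^\gamma\,|U'-U|^2\,d\sigma\,dv_*\,dv .
$$
Let
$$
\pi f=\Big(a_0+a_1v_1+a_2v_2+a_3v_3+a_4\frac{|v|^2-3}{2}\Big)\mu
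$$
have the same mass, momentum and energy as $f$. Write $f^\perp=f-\pi f$ and $|\pi f|=|a|$. Finally, set
$$
\|f\|_{X_k}^2=\|f\|_{L^2_xL^2_k}^2+\|\nabla_x^3f\|_{L^2_xL^2_{k-6s}}^2,
$$
$$
\|f\|_{Y_k}^2=\|f^\perp\|_{L^2_xV_k}^2+\|\nabla_x^3f^\perp\|_{L^2_xV_{k-6s}}^2+\|\nabla_x\pi f\|_{H^2_xL^2_v}^2 .
$$
The spaces $V_k,X_k,Y_k$ are the spaces $H^{s,*}_v(m),\mathbf X(m),\mathbf Y(m)$ of [CG] with $m=\langle v\rangle^k$. Weak solutions are defined with test functions in $C_c^\infty([0,\infty)\times\mathbb R^6)$.

**Theorem.** *Assume (2). Let $k_*=\frac{13}2+\frac32|\gamma|$ and $k\ge k_*+6s$. There is $\varepsilon_0>0$ such that the following holds whenever $\|f_0\|_{X_k}\le\varepsilon_0$.*

*(i) Equation (1) has a unique weak solution $f\in L^\infty(\mathbb R_+;X_k)\cap L^2(\mathbb R_+;Y_k)$. It is continuous with values in $X_k$, and*
$$
\sup_{t\ge0}\|f(t)\|_{X_k}^2+\int_0^\infty\|f(t)\|_{Y_k}^2\,dt\lesssim\|f_0\|_{X_k}^2. \tag{3}
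$$

*(ii) Suppose also that $k\ge k_*+6s+|\gamma|$, and that the Fourier transform in $x$ satisfies $\hat f_0\in L^p_\xi L^2_{k_*}$ for some $p\in(2,\infty]$. Then*
$$
\|f(t)\|_{X_{k-|\gamma|}}\lesssim(1+t)^{-\frac32(\frac12-\frac1p)}\Big(\|f_0\|_{X_k}+\|\hat f_0\|_{L^p_\xi L^2_{k_*}}\Big). \tag{4}
$$

### 1.2. Previous results

For Gaussian tails, the non-cutoff theory is due to Gressman and Strain [GS] and to Alexandre, Morimoto, Ukai, Xu and Yang [AMUXY]. Strain [St] obtained optimal decay in the whole space. Following Gualdani, Mischler and Mouhot [GMM], polynomial tails on the torus were treated in [HTT, AMSY, CHJ].

Carrapatoso and Gervais [CG, Theorem 1.1] proved existence, uniqueness and (3) under the further assumptions
$$
-1<\gamma+2s<0,\qquad k>\tfrac{13}2+\tfrac72|\gamma|+8s.
$$
For $\hat f_0$ small in $L^p_\xi L^2_{k-8s}$, they proved decay in $X_{k_0}$ for $k_0<k-|\gamma|$, at every rate strictly below the one in (4). Their assumptions imply $k>k_*+6s+|\gamma|$ and $k-8s>k_*$, so the theorem above contains theirs.

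Independently, Cao, Duan and Li [CDL] proved global existence and almost optimal decay for $-3<\gamma\le1$, $\gamma+2s>-1$ and $\mu+f_0\ge0$. Their existence theorem uses $k\ge25$ and two space derivatives. We do not claim to recover their result.

Both proofs split $f$ into a polynomial and a Gaussian part and solve a coupled system. Both use the nonlinear Gaussian theory and He's trilinear estimate [He]. Their polynomially weighted bounds lose a factor $\langle v\rangle^{2s}$. In [CG] this loss requires an iteration that is bounded in one norm and converges in another. In both papers, decay requires further nonlinear estimates in $L^p_\xi$ spaces.

### 1.3. What is new

The following two ingredients are, to my knowledge, new.

1. **A single weight (Proposition 5).** Write $f=M\phi$. Then $\int (Lf)f/M=\int L(M\phi)\,\phi$ is *linear in $M$*. For $M=\mu+\varepsilon\langle v\rangle^{-2k}$, the Gaussian and polynomial estimates therefore add up. This removes the coupled system and all nonlinear Gaussian estimates.

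2. **A trilinear estimate in $V_j$ with no loss of weight (Lemma 3 and Proposition 4).** In logarithmic polar coordinates about $v_*$, a collision acts as a translation followed by a spherical average. A one-dimensional Fourier transform then shows that the symmetric part of the operator controls its antisymmetric part. This replaces He's theorem and turns (1) into a contraction problem.

The proof also reaches the endpoint rate, needs no smallness in $L^p_\xi$, and gives uniqueness without assuming that the competing solution is small.

### 1.4. Results used without proof

The only kinetic estimate we quote is the classical linearized $H$-theorem for a *cutoff* kernel ([Gu]; see [Mo, Theorem 1.1]). For $-3<\gamma<0$ and real $\phi\in C_c^\infty$,
$$
\int_{\mathbb R^6\times\mathbb S^2}|u|^\gamma\mu\mu_*(\phi'+\phi'_*-\phi-\phi_*)^2\gtrsim\int|(\mu\phi)^\perp|^2\langle v\rangle^\gamma\mu^{-1}dv. \tag{5}
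$$
We use Hardy's inequality $\int|v-z|^{-2s}|U|^2dv\lesssim\|U\|_{H^s}^2$ and two standard Hilbert space facts [Sh, Chapter III].

* **Lions' theorem.** Let a normed space $\Phi$ embed continuously in a Hilbert space $\mathcal H$. Let $\mathfrak a$ be bilinear on $\mathcal H\times\Phi$ and continuous in its first argument, with $\mathfrak a(\phi,\phi)\gtrsim\|\phi\|_\Phi^2$. Then every element of $\Phi'$ equals $\mathfrak a(f,\cdot)$ for some $f\in\mathcal H$.
* **The Lions–Magenes lemma.** Let $\mathcal V\subset H\subset\mathcal V'$ be a Gelfand triple. If $f\in L^2_t\mathcal V$ and $\partial_tf\in L^2_t\mathcal V'$, then $f\in C_tH$ and $\frac d{dt}\|f\|_H^2=2\operatorname{Re}\langle\partial_tf,f\rangle$.

All other citations give credit for ideas.

## 2. Preliminaries

Throughout, we write
$$
\kappa=\cos\tfrac\theta2,\qquad \varsigma=\sin\tfrac\theta2,\qquad \nu=\tfrac{3+\gamma}2\in(0,\tfrac32),\qquad \ell=\tfrac{11}2+|\gamma| .
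$$
The norm $|f|_\ell$ controls moments of order at most four. The condition $j\ge k_*$ means $\ell\le j-1+\gamma/2$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. From (2),
$$
\int\min(1,r^2\theta^2)\,\beta\,d\theta\lesssim r^{2s}\qquad(r\ge0). \tag{6}
$$

### 2.1. Collision geometry

Let $\mathbb E$ denote the average over $\sigma$ at fixed $\theta$, so that $\int b\,\Phi\,d\sigma=\int\beta\,\mathbb E\Phi\,d\theta$. Let $A_\alpha$ be the operator on $L^2(\mathbb S^2)$ that averages over the circle at angular distance $\alpha$. It is a self-adjoint contraction and preserves integrals.

The vector $v'-v_*$ has length $\kappa|u|$ and makes the angle $\theta/2$ with $u$. The vector $v'-v$ is orthogonal to it, has length $\varsigma|u|$, and makes the angle $(\pi-\theta)/2$ with $-u$. Polar coordinates about $v_*$, respectively $v$, give the usual changes of variables [ADVW]:
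$$
\int|u|^\gamma\,\mathbb E\Phi'\,dv=\kappa^{-2\nu}\int|u|^\gamma\Phi\,dv,\qquad
\int|u|^\gamma\,\mathbb E\Phi'\,dv_*=\varsigma^{-2\nu}\int|u|^\gamma\Phi_*\,dv_*. \tag{7}
$$
They also hold with $\gamma=0$ and $\nu=3/2$.

As usual, $Q$ is defined weakly by $\int Q(g,f)\phi=\int Bg_*f(\phi'-\phi)$, with $\mathbb E$ taken first. Suppose $|\nabla^n\phi|\lesssim\langle v\rangle^{3-n}$ for $n=1,2$. Since $\mathbb Ev'-v=-\varsigma^2u$, Taylor's formula gives $|\mathbb E\phi'-\phi|\lesssim\theta^2\langle v\rangle^3\langle v_*\rangle^3$. As $|u|^\gamma\in L^1+L^\infty$, it follows that
$$
\Big|\int Q(g,f)\,\phi\,dv\Big|\lesssim|g|_\ell|f|_\ell. \tag{8}
$$
By the conservation laws, $\Gamma(g,f)=\frac12(Q(g,f)+Q(f,g))$ satisfies $\pi\Gamma=0$, and $\pi L=L\pi=0$.

### 2.2. The dissipation norm

For $z\in\mathbb R^3$, let $d_z(U)^2=\int b\,|U'-U|^2d\sigma\,dv$, evaluated at $v_*=z$.

**Lemma 1.**

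*(a) $\|U\|_*\approx\|U\|_{H^s}+d_0(U)$, and $d_z(U)\lesssim\langle z\rangle\|U\|_*$.*

*(b) If $|\psi|+\langle v\rangle|\nabla\psi|\lesssim1$, then $\|\psi U\|_*\lesssim\|U\|_*$. Also $\|\langle v\rangle^{-2}\|_*<\infty$.*

*(c) If $f\in V_j$, then $\chi_Rf\to f$ in $V_j$. The space $C_c^\infty$ is dense in $V_j$ and in $V_j\cap L^2_j$.*

*Proof.* (a) We use Bobylev's identity, as in [ADVW]. Write $\eta^\pm=(\eta\pm|\eta|\sigma)/2$, where $\sigma$ makes the angle $\theta$ with $\eta$. The reflection exchanging $v/|v|$ and $\eta/|\eta|$ shows that $\mathbb Ee^{i\eta\cdot v^+}=\mathbb Ee^{iv\cdot\eta^+}$. Fourier inversion in $v$ gives
$$
\int\overline{U(v)}\;\mathbb EU(v^+)\,dv=\int\hat U(\eta)\;\mathbb E\overline{\hat U(\eta^+)}\,d\eta .
$$
This holds for Schwartz $U$, and then on $L^2$ by (7). Expanding the square at fixed $\theta$ and using (7), we get $d_0(U)=d_0(\hat U)$. Translating by $z$ gives
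$$
d_z(U)^2=\int b\,\big|\hat U(\eta^+)-e^{iz\cdot\eta^-}\hat U(\eta)\big|^2d\sigma\,d\eta .
$$
Put $\rho(z)^2=\int b\,|e^{iz\cdot\eta^-}-1|^2|\hat U(\eta)|^2d\sigma\,d\eta$. The triangle inequality gives
$$
d_z\le d_{z'}+\rho(z-z'),\qquad \rho(z-z')\le d_z+d_{z'} .
$$
Since $|\eta^-|=\varsigma|\eta|$, (6) gives $\rho(z)\lesssim|z|^s\|U\|_{H^s}$.

If $|\eta^-|\le1$, the average of $|e^{i(z-z')\cdot\eta^-}-1|^2$ over $|z|,|z'|\le1$ is $\gtrsim|\eta^-|^2$. Hence, by (2), the average of $\rho(z-z')^2$ is $\gtrsim\int_{|\eta|\ge1}|\eta|^{2s}|\hat U|^2$. The second triangle inequality now gives $\|U\|_{H^s}\lesssim\|U\|_*$. The first, averaged over $|z'|\le1$, gives $d_z\lesssim\langle z\rangle\|U\|_*$. With $z'=0$ it gives $\|U\|_*\lesssim\|U\|_{H^s}+d_0$.

(b) Multiplication by $\psi$ is bounded on $L^2$ and $H^1$, hence on $H^s$. The segment $[v,v^+]$ has length $\varsigma|v|$ and distance $\kappa|v|$ from $0$. Thus $|\psi(v^+)-\psi(v)|\lesssim\theta$, and
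$$
|(\psi U)(v^+)-(\psi U)(v)|\lesssim|U(v^+)-U(v)|+\theta|U(v)|. \tag{9}
$$
This proves the first claim. For the second, $\langle v\rangle^{-2}$ lies in $H^1$ and its increment is $O(\theta\langle v\rangle^{-2})$.

(c) Let $U=\langle v\rangle^{j+\gamma/2}f$. Inequality (9) holds uniformly for $\psi=1-\chi_R$, $R\ge1$. By dominated convergence, $d_0(U-\chi_RU)\to0$. Applying this to $\hat U$ gives $d_0(U-\chi_R(D)U)\to0$. Both approximations also converge in $H^s$. So $\chi_{R'}\chi_R(D)U\in C_c^\infty$ tends to $U$ in the required norms, as $R\to\infty$ and then $R'\to\infty$. ∎

Let $V_j'$ be the space of distributions $S$ for which $(S,\cdot)_j$ is bounded on $V_j$. By (b), $V_j\subset V_i$ and $V_j'\subset V_i'$ for $i\le j$. If $j\ge k_*$ and $P$ is a polynomial of degree at most three, then $\langle v\rangle^{-2j}P\in V_j$. Hence $\int SP:=\lim_R\int S\chi_RP$ exists and is $O(|S|_{V_j'})$. In particular, $\pi S$ is defined.

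## 3. Collision estimates

Functions in the proofs of this section are real and Schwartz. Proposition 4 extends to complex functions in $V_j$ by linearity and density, consistently with (8). Define
$$
\mathcal DF(v,v_*)=\langle v_*\rangle^2F^2+\int b\,(F'-F)^2d\sigma,
$$
$$
N_g(F)^2=\iint|u|^\gamma|g_*|\,\mathcal DF\,dv\,dv_*,\qquad 
I_g(F)^2=\iint|u|^\gamma|g_*|\langle v_*\rangle^2F^2\,dv\,dv_* .
$$
Clearly $I_g\le N_g$.

**Lemma 2.** *$N_g(F)^2\lesssim|g|_\ell\,|F|_{V_0}^2$, and $N_\mu(F)\gtrsim|F|_{V_0}$.*

*Proof.* Fix $\alpha\in\mathbb R$. Every point $w$ of the segment $[v,v']$ satisfies $|w-v_*|\approx|u|$. Hence $\langle w\rangle^\alpha\lesssim\langle u\rangle^\alpha\langle v_*\rangle^{|\alpha|}$ and $|v'-v|\lesssim\theta\langle w\rangle\langle v_*\rangle$. By the mean value theorem,
$$
|\langle v'\rangle^\alpha-\langle v\rangle^\alpha|\lesssim\theta\,\langle u\rangle^\alpha\langle v_*\rangle^{|\alpha|+1}.
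$$
Therefore
$$
\mathcal D(\langle v\rangle^\alpha\Phi)\lesssim\langle u\rangle^{2\alpha}\langle v_*\rangle^{2|\alpha|}\,\mathcal D\Phi. \tag{10}
$$
Let $U=\langle v\rangle^{\gamma/2}F$. With $\alpha=\gamma/2$, (10) gives $\langle v_*\rangle^\gamma\mathcal DU\lesssim|u|^\gamma\mathcal DF$. Integrating against $\mu_*$ proves the lower bound.

For the upper bound, normalize $|g|_\ell=1$ and put $\tilde g=\langle v\rangle^{|\gamma|}|g|$. With $\alpha=|\gamma|/2$, (10) gives
$$
N_g(F)^2\lesssim\iint\tilde g_*\,\mathcal DU+\iint_{|u|\le1}|u|^\gamma\tilde g_*\,\mathcal DU .
$$
The first term is $\lesssim\|\langle v\rangle^2\tilde g\|_{L^1}\|U\|_*^2\lesssim\|U\|_*^2$ by Lemma 1(a). In the second, we separate the singularity from $g$, as in [CG]:
$$
|u|^\gamma\tilde g_*\,\mathcal DU\le\big(\langle v_*\rangle^4\tilde g_*^2\,|u|^{-2s}+|u|^{2\gamma+2s}\big)U^2+\big(\tilde g_*^2+|u|^{2\gamma}\big)\int b\,(U'-U)^2d\sigma .
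$$
Each of these four terms has integral $\lesssim\|U\|_*^2$ over $|u|\le1$. For the first, use Hardy's inequality. For the second, use $2\gamma+2s>-3$. For the third, use Lemma 1(a).

For the fourth, note that at fixed $u$ and $\sigma$ the map $v\mapsto v'$ is a translation of length $\varsigma|u|$. Plancherel's theorem and (6) bound this term by $C\|U\|_{H^s}^2\int_{|u|\le1}|u|^{2\gamma+2s}du$. ∎

The next lemma is a sector condition, in the language of Dirichlet forms. Its proof is modelled on the one-sided stable process of index $s<1$, whose symbol has real and imaginary parts of the same size.

**Lemma 3.** *For each $j\ge0$,*
$$
\Big|\int B\,g_*F\,(\kappa^jH'-H)\,d\sigma\,dv\,dv_*\Big|\lesssim N_g(F)\,N_g(H).
$$

*Proof.* Fix $v_*$ and put $n(F)^2=\int|u|^\gamma\mathcal DF\,dv$. By Cauchy–Schwarz in $v_*$, it suffices to show that
$$
\Big|\int BF(\kappa^jH'-H)\,d\sigma\,dv\Big|\lesssim n(F)\,n(H).
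$$
By (7) and $|\kappa^j-\kappa^\nu|\lesssim\theta^2$, we may replace $j$ by $\nu$. We must then bound $\int\beta\,q_\theta(F,H)\,d\theta$, where
$$
q_\theta(F,H)=\int|u|^\gamma F\;\mathbb E(H-\kappa^\nu H')\,dv .
$$
On the diagonal, (7) gives
$$
\int\beta\,q_\theta(F,F)\,d\theta=\frac12\int B\,(F-\kappa^\nu F')^2\,d\sigma\,dv\lesssim n(F)^2. \tag{11}
$$

The map $F\mapsto e^{\nu y}F(v_*+e^y\omega)$ is an isometry from $L^2(|u|^\gamma dv)$ onto $L^2(\mathbb R_y\times\mathbb S^2_\omega)$. It turns $H\mapsto\kappa^\nu\mathbb EH'$ into $A_{\theta/2}$ composed with translation in $y$ by $t_\theta=-\log\kappa$. Note that $t_\theta\sim\theta^2/8$ as $\theta\to0$.

Let $\tilde F(\tau)\in L^2(\mathbb S^2)$ be the Fourier transform in $y$ of the image of $F$. Then
$$
q_\theta(F,H)=\int\big\langle(1-\cos(\tau t_\theta)A_{\theta/2})\tilde H,\tilde F\big\rangle\,d\tau
+i\int\sin(\tau t_\theta)\big\langle A_{\theta/2}\tilde H,\tilde F\big\rangle\,d\tau .
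$$
The first term is a nonnegative Hermitian form, and it equals $q_\theta(F,F)$ on the diagonal. By Cauchy–Schwarz and (11), its contribution is $\lesssim n(F)n(H)$.

By (6), $\int\beta\,|\sin(\tau t_\theta)|\,d\theta\lesssim|\tau|^s$. So the second term contributes at most $C\int|\tau|^s\|\tilde F\|\,\|\tilde H\|\,d\tau$. For large $|\tau|$, the set $\{\theta:\frac12\le|\tau|t_\theta\le1\}$ has $\beta$-measure $\gtrsim|\tau|^s$, by (2). On this set, $1-\cos(\tau t_\theta)A_{\theta/2}\ge1-\cos\frac12$. Hence
$$
\int|\tau|^s\|\tilde F\|^2d\tau\lesssim\int\|\tilde F\|^2d\tau+\int\beta\,q_\theta(F,F)\,d\theta\lesssim n(F)^2 .
$$
The same holds for $H$, and Cauchy–Schwarz finishes the proof. ∎

We now insert the polynomial weight. The expansion of the weight follows [AMSY]. Inequalities of the type (13) appear in [CHJ, CG].

**Proposition 4.** *Let $j\ge k_*$. There are $c,C,R>0$ such that, for $f,g\in V_j$,*
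$$
|Q(g,f)|_{V_j'}\le C\big(|g|_\ell|f|_{V_j}+|f|_\ell|g|_{V_j}\big), \tag{12}
$$
$$
\operatorname{Re}(Lf,f)_j\le-c|f|_{V_j}^2+C\|f\|_{L^2(|v|\le R)}^2. \tag{13}
$$

*Proof.* **Expansion of the weight.** Let $m=\langle v\rangle^j$. Write $\sigma=\cos\theta\,u/|u|+\sin\theta\,e$, with $e$ a unit vector orthogonal to $u$. Then $v'=\kappa^2v+\varsigma^2v_*+\kappa\varsigma|u|e$, so
$$
\langle v'\rangle^2=\mathsf x^2+\mathsf y^2+2\mathsf x\mathsf y\zeta,\qquad 
\mathsf x=\kappa\langle v\rangle,\quad \mathsf y=\varsigma\langle v_*\rangle,\quad \zeta=\frac{|u|\,e\cdot v_*}{\langle v\rangle\langle v_*\rangle}.
$$
We have $\mathbb E\zeta=0$. Also $|\zeta|\le1$, because $|u||e\cdot v_*|\le|u\wedge v_*|=|v\wedge v_*|$.

Apply Taylor's formula to second order in $\mathsf y$ when $\mathsf y\le\mathsf x$, and the mean value theorem in $\mathsf x$ when $\mathsf x\le\mathsf y$. In both cases,
$$
m'=\mathsf x^j+\mathsf y^j+j\mathsf x^{j-1}\mathsf y\zeta+O(\mathsf x^{j-2}\mathsf y^2+\mathsf x\mathsf y^{j-1}). \tag{14}
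$$
Put $F=mf$, $G=mg$, $H=mh$. Then
$$
(Q(g,f),h)_j=\int Bg_*f\,(m'H'-mH)=T_1+T_2+T_3,
$$
where
$$
T_1=\int Bg_*F(\kappa^jH'-H),\qquad T_2=\int B\,\varsigma^jG_*fH',
$$
and $T_3$ comes from the remaining terms of (14).

**Proof of (12).** Lemma 3 gives $|T_1|\lesssim N_g(F)N_g(H)$. Cauchy–Schwarz and the second formula in (7) give
$$
|T_2|\le\Big(\int\beta\varsigma^{j-\nu}d\theta\Big)\Big(\iint|u|^\gamma|f_*|G^2\Big)^{1/2}\Big(\iint|u|^\gamma|f_*|H^2\Big)^{1/2}. \tag{15}
$$
In the term containing $\zeta$ we may replace $H'$ by $H'-H$, since $\mathbb E\zeta=0$. Thus
$$
|T_3|\lesssim\int B|g_*|\frac{|F|}{\langle v\rangle}\Big(\varsigma\langle v_*\rangle|H'-H|+\varsigma^2\langle v_*\rangle^2|H'|\Big)+\int B\,\varsigma^{j-1}\langle v\rangle|f|\frac{|G_*|}{\langle v_*\rangle}|H'| .
$$
By Cauchy–Schwarz, (7) and $j-1-\nu\ge2$,
$$
|T_3|\lesssim I_g(F/\langle v\rangle)\,N_g(H)+I_f(G/\langle v\rangle)\,I_f(H). \tag{16}
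$$
Altogether, $|(Q(g,f),h)_j|\lesssim N_g(F)N_g(H)+N_f(G)N_f(H)$. Lemma 2 now gives (12).

**Proof of (13).** Apply the decomposition to $(Q(\mu,f),f)_j$ and to $(Q(f,\mu),f)_j$. Since $\int|u|^\gamma\langle v_*\rangle^n\mu_*\,dv_*\approx\langle v\rangle^\gamma$ for $n=0,2$, we have
$$
J:=\iint|u|^\gamma\mu_*F^2\approx I_\mu(F)^2\approx|F|_{\gamma/2}^2 .
$$
Use the identity
$$
F(\kappa^jF'-F)=-\tfrac12\kappa^j(F'-F)^2+\tfrac12\kappa^jF'^2-(1-\tfrac12\kappa^j)F^2
$$
and (7). The term $T_1$ of $Q(\mu,f)$ then equals
$$
-\frac12\int B\kappa^j\mu_*(F'-F)^2-J\int\beta\,\big(1-\tfrac12\kappa^j-\tfrac12\kappa^{j-2\nu}\big)\,d\theta .
$$
The last bracket is at least $\varsigma^2$, because $j-2\nu\ge2$.

By (15), the term $T_2$ of $Q(f,\mu)$ is at most $\frac12J\int\beta\varsigma^2d\theta$, because $j-\nu\ge4$ and $\varsigma^2\le\frac12$. The sum of these two terms is therefore at most $-cN_\mu(F)^2$. By Lemma 2, this is at most $-c'|f|_{V_j}^2$.

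By Lemmas 2 and 3, (15) and (16), the other four terms are bounded by a constant times
$$
N_f(m\mu)N_f(F)+I_\mu(F/\langle v\rangle)N_\mu(F)\lesssim\big(|f|_\ell+|f|_{j-1+\gamma/2}\big)|f|_{V_j}.
$$
Finally,
$$
|f|_\ell\le|f|_{j-1+\gamma/2}\le R^{-1}|f|_{V_j}+C_R\|f\|_{L^2(|v|\le R)}.
$$
Taking $R$ large and using Young's inequality gives (13). ∎

## 4. Coercivity with a single weight

We first note that (5) applies to our kernel. For real $g=\mu\phi\in C_c^\infty$,
$$
-\int (Lg)\,\frac g\mu\,dv=\frac14\int B\mu\mu_*(\phi'+\phi'_*-\phi-\phi_*)^2\gtrsim|g^\perp|_\ell^2. \tag{17}
$$
To see the inequality, fix $v+v_*$ and $|u|$. This fixes $|u|^\gamma\mu\mu_*$, and the bracket has the form $\Phi(\sigma)-\Phi(\omega)$ with $\omega=u/|u|$. Put $e(\theta)^2=\int\mathbb E(\Phi(\sigma)-\Phi(\omega))^2d\omega$. Cutting the arc from $\omega$ to $\sigma$ into $n$ equal pieces gives $e(\theta)\le n\,e(\theta/n)$. For $n\ge\pi/\theta_0$ this yields $\int_0^\pi e^2\sin\theta\,d\theta\lesssim\int\beta e^2d\theta$. So (17) follows from (5).

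Now let $j\ge k_*$ and $m=\langle v\rangle^j$. For $0<\varepsilon\le1$ define
$$
M=\mu+\varepsilon m^{-2},\qquad \langle f,g\rangle_M=\int\frac{f\bar g}{M}\,dv .
$$
Then $c|f|_j^2\le\|f\|_M^2\le\varepsilon^{-1}|f|_j^2$, with $c$ independent of $\varepsilon$. By Lemma 1(b), multiplication by $m^2M=m^2\mu+\varepsilon$ is bounded on $V_j$ uniformly in $\varepsilon$. Multiplication by its inverse is bounded for each $\varepsilon$.

**Proposition 5.** *There are $c,C>0$ such that, for all sufficiently small $\varepsilon$ and all $f\in V_j$,*
$$
\operatorname{Re}\langle Lf,f\rangle_M\le-c|f^\perp|_\ell^2-c\varepsilon|f|_{V_j}^2+C\varepsilon|\pi f|^2 .
$$

*Proof.* We may take $f$ real and in $C_c^\infty$. Put $g=\mu f/M$ and $h=m^{-2}f/M$. Then
$$
f=g+\varepsilon h,\qquad f/M=g/\mu=m^2h .
$$
Hence, by (17) and (13),
$$
\langle Lf,f\rangle_M=\int(Lg)\frac g\mu\,dv+\varepsilon(Lh,h)_j\le-c|g^\perp|_\ell^2-c\varepsilon|h|_{V_j}^2+C\varepsilon\|h\|_{L^2(|v|\le R)}^2 .
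$$
Since $f^\perp=g^\perp+\varepsilon h^\perp$ and $f=m^2Mh$, we have
$$
|f^\perp|_\ell^2+\varepsilon|f|_{V_j}^2\lesssim|g^\perp|_\ell^2+\varepsilon|h|_{V_j}^2 .
$$
Since $M\ge\mu$, we also have $\|h\|_{L^2(|v|\le R)}\lesssim|f|_\ell\lesssim|f^\perp|_\ell+|\pi f|$. All these constants are independent of $\varepsilon$. For small $\varepsilon$, the term $C\varepsilon|f^\perp|_\ell^2$ is absorbed. ∎

## 5. The linear equation

We treat each Fourier mode separately, using a compensating functional in the manner of Kawashima [Ka] and Strain [St]. Put $\lambda=|\xi|^2/(1+|\xi|^2)$.

**Proposition 6.** *Let $j\ge k_*$. There are quadratic forms $\mathcal E_{j,\xi}(f)\approx|f|_j^2$ with the following property. Suppose that $f\in L^2_{\rm loc}([0,\infty);V_j\cap L^2_j)$ solves*
$$
\partial_tf+iv\cdot\xi\,f=Lf+S
$$
*with initial datum in $L^2_j$, where $S\in L^2_{\rm loc}([0,\infty);V_j')$ and $\pi S=0$. Then $f\in C([0,\infty);L^2_j)$ and*
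$$
\frac d{dt}\mathcal E_{j,\xi}(f)+c\big(|f^\perp|_{V_j}^2+\lambda|\pi f|^2\big)\le C|S|_{V_j'}^2. \tag{18}
$$
*All constants are uniform in $\xi\in\mathbb R^3$.*

*Proof.* Write $r=|\xi|$, $\mathsf T=iv\cdot\xi$ and $w=|f^\perp|_\ell$. Let $a=(a_0,\dots,a_4)$ be the coefficients of $\pi f$. In Steps 1–3, only constants written $C_\varepsilon$ depend on $\varepsilon$.

**Step 1: the energy identity.** For real $\psi\in C_c^\infty$, the Lions–Magenes lemma applies to $\psi f$ with $\mathcal V=V_j\cap L^2_j$. It gives
$$
\tfrac d{dt}|\psi f|_j^2=2\operatorname{Re}(Lf+S,\psi^2f)_j .
$$
Take $\psi=\chi_R-\chi_{R'}$. By Lemma 1, $\chi_Rf$ is then Cauchy in $C([0,T];L^2_j)$ for each $T$, which proves continuity. Taking $\psi=\chi_R(m^2M)^{-1/2}$ and letting $R\to\infty$ gives
$$
\tfrac d{dt}\|f\|_M^2=2\operatorname{Re}\langle Lf+S,f\rangle_M. \tag{19}
$$
This step does not use $\pi S=0$.

**Step 2: the macroscopic part.** Choose orthonormal coordinates in which $\xi=(r,0,0)$. Define
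$$
z_n=\int\big(v_1v_n-\tfrac13\delta_{1n}|v|^2\big)f\,dv\quad(n=1,2,3),\qquad z_4=\int v_1(|v|^2-5)f\,dv .
$$
These moments vanish on $\pi f$, so $|z|\lesssim w$. Put $\tilde w=w+|S|_{V_j'}$. Test the equation against $\chi_R$ times polynomials of degree at most three, let $R\to\infty$, and apply (8) to $Lf=Lf^\perp$. This gives
$$
\dot a_0=-ira_1,\qquad \dot a_1=-ir(a_0+a_4)+O(rw),\qquad |\dot a|\lesssim r(|a|+w),
$$
$$
\dot z_n=-ir\,c_na_n+O\big((1+r)\tilde w\big),\qquad (c_1,c_2,c_3,c_4)=(\tfrac43,1,1,5).
$$
Set
$$
\Psi=\frac r{1+r^2}\operatorname{Im}\Big(a_1\bar a_0+\sum_{n=1}^4z_n\bar a_n\Big).
$$
This is independent of the choice of coordinates, and $|\Psi|\lesssim|f|_j^2$. The moment equations give
$$
\dot\Psi=-\lambda\Big(|a_0|^2+\operatorname{Re}(a_4\bar a_0)+\tfrac13|a_1|^2+|a_2|^2+|a_3|^2+5|a_4|^2\Big)+O\big(\sqrt\lambda\,|a|\tilde w+\tilde w^2\big).
$$
The bracket is at least $\frac13|a|^2$. Therefore
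$$
\dot\Psi\le-\tfrac14\lambda|a|^2+Cw^2+C|S|_{V_j'}^2. \tag{20}
$$

**Step 3: the microscopic part.** Write $\langle f,g\rangle_\mu=\int f\bar g/\mu$, and define
$$
\mathcal E^0=\|f\|_M^2\quad\text{if }r\ge1,\qquad \mathcal E^0=\|\pi f\|_\mu^2+\|f^\perp\|_M^2\quad\text{if }r<1 .
$$
Then $c|f|_j^2\le\mathcal E^0\le C_\varepsilon|f|_j^2$. We claim that
$$
\dot{\mathcal E}^0\le-cw^2-c\varepsilon|f^\perp|_{V_j}^2+o(1)\big(\lambda|a|^2+w^2\big)+C_\varepsilon|S|_{V_j'}^2, \tag{21}
$$
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $\xi$.

For $r\ge1$ we have $\lambda\ge\frac12$. So (21) follows from (19), Proposition 5 and Young's inequality.

For $r<1$, use the equations
$$
\partial_t\pi f=-\pi\mathsf Tf,\qquad \partial_tf^\perp+\mathsf Tf^\perp=Lf^\perp+S+q,\qquad q=\pi\mathsf Tf-\mathsf T\pi f .
$$
Since $\mathsf T$ is skew-symmetric,
$$
\tfrac12\tfrac d{dt}\|\pi f\|_\mu^2=-\operatorname{Re}\langle\mathsf Tf^\perp,\pi f\rangle_\mu=\operatorname{Re}\langle\mathsf T\pi f,f^\perp\rangle_\mu=-\operatorname{Re}\langle q,f^\perp\rangle_\mu .
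$$
Each of these pairings is a polynomial moment of $f^\perp$, and so is finite. Applying (19) to $f^\perp$, we obtain
$$
\tfrac12\dot{\mathcal E}^0=\operatorname{Re}\langle Lf^\perp+S,f^\perp\rangle_M+\operatorname{Re}\int q\,\overline{f^\perp}\Big(\frac1M-\frac1\mu\Big)dv .
$$
Now $|q|\lesssim r(|a|+w)\langle v\rangle^3\mu$. Hence the last integral is at most
$$
Cr(|a|+w)\,w\,\big\|\langle v\rangle^{3-\ell}(1-\mu/M)\big\|_{L^2}.
$$
This $L^2$ norm is $o(1)$ by dominated convergence, and $r^2\le2\lambda$. Proposition 5, applied to $f^\perp$, now gives (21).

**Step 4.** Set $\mathcal E_{j,\xi}=\mathcal E^0+\alpha\Psi$. First choose $\alpha>0$, independently of $\varepsilon$, so small that $\alpha|\Psi|\le\frac12\mathcal E^0$ and that the term $C\alpha w^2$ from (20) is absorbed in (21). Then fix $\varepsilon$ so small that the $o(1)$ term is absorbed as well. This gives (18). ∎

For $k\ge k_*+6s$ and $0<T\le\infty$, put
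$$
\|S\|_{W_k}^2=\|S\|_{L^2_xV_k'}^2+\|\nabla_x^3S\|_{L^2_xV_{k-6s}'}^2,\qquad 
\|f\|_{Z_T}^2=\sup_{t<T}\|f\|_{X_k}^2+\int_0^T\|f\|_{Y_k}^2dt .
$$
Let $Z$ be the Banach space of all $f\in C([0,\infty);X_k)$ with $\|f\|_{Z_\infty}<\infty$.

**Corollary 7.** *Let $f_0\in X_k$ and $S\in L^2(\mathbb R_+;W_k)$ with $\pi S=0$. The problem*
$$
\partial_tf+v\cdot\nabla_xf=Lf+S,\qquad f(0)=f_0,
$$
*has a unique weak solution in $L^2_{\rm loc}([0,\infty);L^2_x(V_k\cap L^2_k))$. It lies in $Z$, and uniformly in $T$,*
$$
\|f\|_{Z_T}\lesssim\|f_0\|_{X_k}+\|S\|_{L^2(0,T;W_k)}. \tag{22}
$$

*Proof.* Let $\mathcal H=L^2(\mathbb R_+;L^2_x(V_k\cap L^2_k))$. Give $\Phi=C_c^\infty([0,\infty)\times\mathbb R^6)$ the norm $\|\phi\|_{\mathcal H}+\|\phi(0)\|_{L^2_xL^2_k}$. By Proposition 4, for large $\Lambda$ the form
$$
\mathfrak a(g,\phi)=\iint\big[(g,\Lambda\phi-\partial_t\phi-v\cdot\nabla_x\phi)_k-(Lg,\phi)_k\big]\,dx\,dt
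$$
satisfies the hypotheses of Lions' theorem. So there is $g\in\mathcal H$ such that
$$
\mathfrak a(g,\phi)=\int(f_0,\phi(0))_k\,dx+\iint e^{-\Lambda t}(S,\phi)_k\,dx\,dt\qquad\text{for all }\phi\in\Phi .
$$
Then $f=e^{\Lambda t}g$ is a weak solution.

Now let $f$ be any solution in the stated class. For almost every $\xi$, Proposition 6 applies to $\hat f(\cdot,\xi)$, with any $j\in[k_*,k]$. Integrate (18) in time. Then integrate against $d\xi$ with $j=k$, and against $|\xi|^6d\xi$ with $j=k-6s$. Since $\lambda(1+|\xi|^6)\approx|\xi|^2\langle\xi\rangle^4$, this gives (22), and hence uniqueness.

The bound holds with the supremum in time inside the $\xi$-integral. Continuity in $X_k$ therefore follows by dominated convergence. ∎

## 6. Proof of the theorem

### 6.1. The bilinear estimate

For $k\ge k_*+6s$ we claim that
$$
\|\Gamma(g,f)\|_{W_k}\lesssim\|g\|_{X_k}\|f\|_{Y_k}+\|f\|_{X_k}\|g\|_{Y_k}. \tag{23}
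$$
Let $j=k-6s$. For Hilbert-valued $\phi\in H^2(\mathbb R^3)$ we have $\|\phi\|_{L^\infty}\lesssim\|\nabla\phi\|_{H^1}$, because $(|\xi|^2+|\xi|^4)^{-1}$ is integrable. Hence
$$
\|g\|_{W^{1,\infty}_xL^2_\ell}\lesssim\|g\|_{H^3_xL^2_\ell}\lesssim\|g\|_{X_k},\qquad 
\|f\|_{W^{1,\infty}_xV_j}\lesssim\|\nabla_xf\|_{H^2_xV_j}\lesssim\|f\|_{Y_k}.
$$
By (12), Leibniz' rule and symmetry, it suffices to bound two kinds of products. The first is
$$
\big\||g|_\ell|f|_{V_k}\big\|_{L^2_x}\lesssim\|g\|_{L^\infty_xL^2_\ell}\|f^\perp\|_{L^2_xV_k}+\|g\|_{L^2_xL^2_\ell}\|\pi f\|_{L^\infty_x}\lesssim\|g\|_{X_k}\|f\|_{Y_k}.
$$
The second is $\big\||\nabla_x^ng|_\ell\,|\nabla_x^{3-n}f|_{V_j}\big\|_{L^2_x}$ for $0\le n\le3$. Put the factor with at most one derivative in $L^\infty_x$ and the other in $L^2_x$. This gives the same bound and proves (23).

### 6.2. Existence and uniqueness

For $f\in Z$, let $\mathcal Af$ be the solution given by Corollary 7 with datum $f_0$ and source $\Gamma(f,f)=Q(f,f)$. Note that $\Gamma(f,f)-\Gamma(g,g)=\Gamma(f+g,f-g)$. By (22) and (23), there is $K\ge1$ such that
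$$
\|\mathcal Af\|_{Z_\infty}\le K\|f_0\|_{X_k}+K\|f\|_{Z_\infty}^2,\qquad 
\|\mathcal Af-\mathcal Ag\|_{Z_T}\le K\|f+g\|_{Z_T}\|f-g\|_{Z_T}.
$$
If $8K^2\varepsilon_0\le1$, then $\mathcal A$ is a contraction of the closed ball of radius $2K\|f_0\|_{X_k}$ in $Z$. Its fixed point $f$ solves (1) and satisfies (3).

Let $g\in L^\infty_tX_k\cap L^2_tY_k$ be any weak solution with the same datum. By (23) and Corollary 7, $g\in Z$ and $\mathcal Ag=g$. The function $n(T)=\|f-g\|_{Z_T}$ is continuous, tends to $0$ as $T\to0$, and satisfies
$$
n\le K\big(2\|f\|_{Z_\infty}+n\big)n\le\tfrac12n+Kn^2 .
$$
It therefore takes no value in $(0,1/(2K))$, so it vanishes identically. This proves (i).

### 6.3. Decay

We use Schonbek's Fourier splitting method [Sc]. Put
$$
k_0=k-|\gamma|,\qquad \vartheta=\tfrac32\big(\tfrac12-\tfrac1p\big)\le\tfrac34,\qquad K_0=\|f_0\|_{X_k}+\|\hat f_0\|_{L^p_\xi L^2_{k_*}},
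$$
and
$$
E(t)=\int\big(\mathcal E_{k_0,\xi}(\hat f)+|\xi|^6\mathcal E_{k_0-6s,\xi}(\hat f)\big)\,d\xi\approx\|f(t)\|_{X_{k_0}}^2,\qquad y(t)=\int_0^tE .
$$
Since $k_0\ge k_*+6s$, estimates (18) and (23) apply at this weight. By (3), after decreasing $\varepsilon_0$ the nonlinear term is absorbed. Thus, in the sense of distributions,
$$
E'+c\|f\|_{Y_{k_0}}^2\le0. \tag{24}
$$

Let $0<\delta\le1$. On $f^\perp$ use the inequality $\delta\le\langle v\rangle^\gamma+\delta^3\langle v\rangle^{2|\gamma|}$. On $\pi f$ use $\delta\le2\lambda$, which holds for $|\xi|^2\ge\delta$. This gives
$$
\delta E\lesssim\|f\|_{Y_{k_0}}^2+\delta^3\|f\|_{X_k}^2+\delta\int_{|\xi|^2\le\delta}|\pi\hat f|^2d\xi. \tag{25}
$$

We next bound the low frequencies. By (12), uniformly in $\xi$,
$$
\big|\widehat{Q(f,f)}(\xi)\big|_{V_{k_*}'}\lesssim\int|f|_\ell|f|_{V_{k_*}}dx\lesssim E^{1/2}\big(\|f\|_{X_k}+\|f\|_{Y_k}\big).
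$$
So (18) with $j=k_*$, together with (3), yields
$$
|\pi\hat f(t,\xi)|^2\lesssim|\hat f_0(\xi)|_{k_*}^2+K_0^2+y(t).
$$
The ball $|\xi|^2\le\delta$ has volume $C\delta^{3/2}$. Hölder's inequality and $2\vartheta\le\frac32$ give
$$
\int_{|\xi|^2\le\delta}|\pi\hat f|^2d\xi\lesssim\delta^{2\vartheta}K_0^2+\delta^{3/2}y(t). \tag{26}
$$

By (25), (26) and (3), there is $c_1>0$, independent of $\delta$, such that the dissipation in (24) satisfies
$$
c\|f\|_{Y_{k_0}}^2\ge c_1\delta E-C\big(\delta^{1+2\vartheta}K_0^2+\delta^{5/2}y\big).
$$
Choose $\delta=(1+c_1t/2)^{-1}$. Then (24) gives
$$
(\delta^{-2}E)'\lesssim(1+t)^{1-2\vartheta}K_0^2+(1+t)^{-1/2}y(t).
$$
Since $y$ is nondecreasing, integration gives
$$
E(t)\lesssim(1+t)^{-2\vartheta}K_0^2+(1+t)^{-3/2}y(t).
$$
Set $\tilde E(t)=(1+t)^{2\vartheta}E(t)$. Using $2\vartheta\le\frac32$ once more, we obtain
$$
\tilde E(t)\lesssim K_0^2+\int_0^t(1+\tau)^{-3/2}\tilde E(\tau)\,d\tau .
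$$
Gronwall's lemma gives $\tilde E\lesssim K_0^2$, which is (4). ∎
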